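\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tha}{\vartheta}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\bchi}{\bar\chi}
\newcommand{\bP}{\bar P}
\newcommand{\bG}{\bar G}
\newcommand{\Ha}{\mathcal{H}^{d-1}}
\newcommand{\tint}{\int_0^t\!\!\int}

\begin{document}
\title{Weak-strong uniqueness and diffuse-interface approximation of anisotropic mean curvature flow\\ for non-smooth surface tensions}
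\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove weak-strong uniqueness for distributional solutions of anisotropic mean curvature flow for every uniformly convex surface tension and every Lipschitz mobility. The surface tension need not be differentiable, so facets are allowed. The same estimate shows that weak solutions of the anisotropic Allen--Cahn equation converge, together with their energies, as long as a strong solution exists. No energy convergence hypothesis is needed, and for smooth data the error is of exact order $\eps$. An example shows that weak-strong uniqueness can fail for a smooth surface tension that is merely convex.
\end{abstract}

\tableofcontents

\section{Introduction}

The energy and the mobility of an interface in a crystal depend on its orientation, and this dependence is often not smooth. The flat faces of an equilibrium shape, for instance, correspond to directions in which the surface tension is not differentiable. In this paper we show that the stability of the resulting interface motion, within the class of distributional solutions, requires convexity of the surface tension but no smoothness.

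Let $\Omega=\R^d/\mathbb Z^d$ with $d\ge2$. Given a surface tension $\sigma$ and a mobility $\mu$, a family of sets with boundary $\Gamma(t)$ and outer normal $\nu$ moves by anisotropic mean curvature flow if its normal velocity is
\begin{equation}\label{amcf}
V=-\mu(\nu)H_\sigma,\qquad H_\sigma=\dvg_\Gamma\zeta,\quad \zeta\in\partial\sigma(\nu).
\end{equation}
This is a gradient flow of $E[\chi]=\int_\Omega\sigma(\nu)|\nabla\chi|$, where $\chi$ is the characteristic function of the set. Its diffuse counterpart is the anisotropic Allen--Cahn equation
\begin{equation}\label{aac}
g(-\nabla u)\,\partial_tu=-\dvg q-\frac{W'(u)}{2\eps^2},\qquad q\in\partial F(-\nabla u),
\end{equation}
where $F=\sigma^2/2$, $g=(\sigma+1)/(\mu+1)$ and $W$ is a double-well potential. The corresponding energy is $E_\eps[u]=\int_\Omega\big(\eps F(-\nabla u)+W(u)/(2\eps)\big)dx$.

Much is known through comparison principles. Level set solutions of \eqref{amcf} are unique when $\sigma$ and $\mu$ are norms \cite{CMNP} and when $\sigma$ is polyhedral \cite{GP}. Convergence of phase-field models was proved in \cite{ES,BN,GOS}, and with an error of order $\eps$ for the natural mobility $\mu=\sigma$ in \cite{AGHMS}. Distributional ($BV$) solutions were recently constructed for strictly convex $C^1$ norms and non-fattening initial data \cite{ADMS}. The definition of a distributional solution contains only a global energy inequality, however, and provides no comparison principle. Uniqueness in this class has instead been studied with relative entropies. In the isotropic case, this method gives weak-strong uniqueness \cite{FHLS,HL} and the optimal rate for the Allen--Cahn equation \cite{FLS}.

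The closest earlier work is that of Laux, Stinson and Ullrich \cite[Theorem 1.1]{LSU}. For uniformly convex $\sigma\in C^2$ and Lipschitz $\mu$, they show that weak solutions of \eqref{aac} subconverge to a distributional solution of \eqref{amcf}, provided that the time-integrated energies converge. For smooth $\sigma$ and $\mu$ they prove weak-strong uniqueness, and they suggest that a convergence rate might be obtainable. Our results are summarized below; the precise statements are Theorems \ref{conv}, \ref{stab} and \ref{counter}.

\begin{thm}\label{main}
Let $\sigma$ be a uniformly convex surface tension, not necessarily differentiable or even, and let $\mu$ be a Lipschitz mobility. Let $\{\sA(t)\}_{t\in[0,T]}$ be a strong solution of \eqref{amcf} in the sense of Definition \ref{strong}.
\begin{itemize}
\item Every uniformly bounded family of weak solutions of \eqref{aac} whose initial data are well-prepared for $\sA(0)$ converges to $\chi_\sA$, and the energies converge as well. If $\sigma$ and $\sA$ are smooth and the initial data are given by the optimal profile, the $L^1$-error is of exact order $\eps$.
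\item Every distributional solution of \eqref{amcf} with initial datum $\chi_{\sA(0)}$ equals $\chi_\sA$ on $[0,T]$.
\end{itemize}
Without uniform convexity the second statement is false, even if $\sigma$ and $\sA$ are smooth and $\mu=|\cdot|$.
\end{thm}

The proof in \cite{LSU} expands $D\sigma$ around the normal of the strong solution with a quadratic remainder, which uses three derivatives of $\sigma$. For rough $\sigma$ the errors are linear in the tilt of the normal. The relative entropy is quadratic in the tilt, so Gr\"onwall's lemma no longer applies. We keep the linear errors and show that, along the flow, the $L^1$-norm of the tilt is comparable to the relative entropy itself, up to a logarithm, rather than to its square root. This comes from a second estimate, in which the first variation is tested with bounded monotone functions of the distance. That estimate combines a Caccioppoli inequality of Allard's type \cite{All} with the method of Boccardo and Gallou\"et for equations with $L^1$ data \cite{BG}. An Osgood argument absorbs the logarithm.

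Theorem \ref{main} says nothing beyond the lifetime of the strong solution. Strong solutions exist for a short time when $\sigma$ and the initial interface are of class $C^{2,\beta}$, and there are faceted examples (Example \ref{exs}), but we do not prove their existence for every $\sigma$. Two cases remain undecided here: surface tensions that are strictly but not uniformly convex, and crystalline surface tensions with $\mu=\sigma$.

Section \ref{s2} defines the solution concepts and a common framework for sharp and diffuse interfaces. Section \ref{s3} places \eqref{aac} in this framework. Section \ref{s4} treats the sharp-interface limit, and Section \ref{s5} contains the stability theorem and the counterexample.

\subsection*{Notation}
We use $(\nabla B)_{ij}=\partial_jB_i$ and $r_+=\max\{r,0\}$. Integrals without a domain are over $\Omega$. Smoothness of $\sigma$ always refers to $\R^d\setminus\{0\}$. The constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, may depend on $d,\sigma,\mu,W,T$, the strong solution and the bound $M$ below, but not on $\eps\in(0,1]$.

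\section{Anisotropies and anisotropic mean curvature}\label{s2}

\subsection{Admissible anisotropies}
Except in Subsection \ref{scounter}, $\sigma$ and $\mu$ are positively $1$-homogeneous and positive away from the origin, $\mu$ is Lipschitz, and $F=\sigma^2/2$ is strongly convex. These are the conditions of \cite[Definition 2.1]{LSU} with the smoothness of $\sigma$ removed.

Recall that $z\in\partial\sigma(p)$ means that $z\cdot p'\le\sigma(p')$ for all $p'$, with equality for $p'=p$, and that $\partial F(P)=\sigma(P)\partial\sigma(P)$. Hence strong convexity gives
\begin{equation}\label{coer}
\tfrac12+F(P)-z\cdot P\ge c\,\Big|P-\frac{p}{\sigma(p)}\Big|^2\qquad\text{for }p\ne0,\ z\in\partial\sigma(p),\ P\in\R^d .
\end{equation}

\subsection{Distributional and strong solutions}

\begin{dfn}
A function $\chi\in C([0,T];L^1(\Omega))\cap L^\infty(0,T;BV(\Omega;\{0,1\}))$ is a \emph{distributional solution} of \eqref{amcf} if there are $V\in L^2(|\nabla\chi|)$ and a Borel field $\zeta\in\partial\sigma(\nu)$ such that $\partial_t\chi=V|\nabla\chi|$ and
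\begin{gather*}
\int_0^T\!\!\int\Big(\frac{V}{\mu(\nu)}B\cdot\nu+\nabla B:\big(\sigma(\nu)I-\nu\otimes\zeta\big)\Big)|\nabla\chi|=0\quad\text{for all }B\in C^1(\Omega\times[0,T])^d,\\
E[\chi(t)]+\tint\frac{V^2}{\mu(\nu)}|\nabla\chi|\le E[\chi(0)]\quad\text{for all }t\in[0,T].
\end{gather*}
\end{dfn}
For differentiable $\sigma$ this is \cite[Definition 2.8]{LSU}. Our strong solutions are modeled on the regular flows of Bellettini and Novaga \cite{BN}.

\begin{dfn}\label{strong}
Let $\sA(t)$, $t\in[0,T]$, be open sets with nonempty $C^{1,1}$ boundaries $\Gamma(t)$. Assume that the signed distance $s$ to $\Gamma(t)$, negative inside, is Lipschitz in $(x,t)$, and put $n=\nabla s$. We call $\sA$ a \emph{strong solution} if there are $\delta>0$, a function $k\in L^2(0,T)$ with $k\ge1$, and fields $Z_\pm\in\partial\sigma(\pm n)$ such that, on the tube $\{|s|<4\delta\}$, the fields $n,Z_\pm$ are continuous, their weak derivatives satisfy
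\[
|\nabla n|+|\nabla Z_\pm|\le C,\qquad|\partial_tn|+|\partial_tZ_+|\le k(t),
\]
and $\partial_ts=\mu(n)\dvg Z_++O(|s|)$ almost everywhere. We write $\bchi=\chi_\sA$.
\end{dfn}

\begin{exm}\label{exs}
(i) Let $\sigma\in C^{1,1}$. Every solution of \eqref{amcf} with uniformly $C^{1,1}$ embedded interfaces and $\|\nabla_\Gamma V\|_{L^\infty(\Gamma(t))}\in L^2(0,T)$ is strong, with $Z_\pm=D\sigma(\pm n)$. Indeed, if $\pi$ is the nearest point projection, then $\partial_ts=-V\circ\pi$ and $\dvg Z_+=H_\sigma\circ\pi+O(|s|)$. This includes the smooth solutions of \cite[Definition 5.1]{LSU}.

(ii) If $\sigma$ and $\Gamma(0)$ are $C^{2,\beta}$, such a solution exists for a short time. The height $u$ over a nearby smooth hypersurface solves a quasilinear equation $\partial_tu=m\,(\dvg a+b)$, where $m$ is a Lipschitz function and $a,b$ are $C^{1,\beta}$ functions of $(x,u,\nabla u)$. Schauder theory gives a solution in $C^{2+\beta',1+\beta'/2}$ for some $\beta'>0$ \cite[Chapter VIII]{Lie}. Its difference quotients in time are uniformly H\"older continuous. They solve linear equations in divergence form, with H\"older coefficients under the divergence and bounded remaining coefficients. The interior gradient estimate \cite[Chapter IV]{Lie} yields $|\nabla\partial_tu|\lesssim t^{(\beta'-1)/2}\in L^2(0,T)$.

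(iii) Let $\sigma$ be even and $\mu=\sigma$. The Wulff shape $\partial\sigma(0)$ is $C^{1,1}$ by uniform convexity. Its small dilates by $\rho(t)=(\rho_0^2-2(d-1)t)^{1/2}$ form a strong solution before extinction, with $Z_\pm=\pm\pi/\rho$. For $\sigma(p)=|p|+\sum_i|p_i|$ this solution has facets.
\end{exm}

\subsection{Approximate flows}
Let $\Lambda$ be the maximum of $\sigma/\mu$ and $\mu/\sigma$ over the unit sphere.

\begin{dfn}
An \emph{approximate flow} consists of $\psi\in C([0,T];L^1(\Omega))\cap L^\infty$, a finite measure $\omega=\omega_t\otimes dt$, a number $E_0$, and Borel fields $P\in\R^d$, $\xi\in\partial F(P)$, $v\in\R$ and $G\in[\Lambda^{-1},\Lambda]$ such that
\begin{gather}
-\nabla\psi=P\omega,\qquad\partial_t\psi=v\omega,\label{tr}\\
\int\Big(Gv\,P\cdot B+\big(\tfrac12+F(P)\big)\dvg B-P\cdot\nabla B\,\xi\Big)d\omega_t=0,\label{fv}\\
E(t)+\tint Gv^2\,d\omega\le E_0,\qquad\text{where }E(t):=\int\big(\tfrac12+F(P)\big)d\omega_t,\label{ei}
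\end{gather}
for almost every $t$ and all $B\in C^1(\Omega)^d$. With $\gamma:=|G\mu(P)-\sigma(P)|$, its \emph{defect} is
\[
\Delta:=\int_0^T\!\!\int\Big((\sigma(P)^2-1)_++\gamma^2\Big)d\omega+\sup_t\int\dist(\psi,[0,1])\,dx .
\]
\end{dfn}

A distributional solution is an approximate flow with $\Delta=0$: take $\psi=\chi$, $E_0=E[\chi(0)]$ and
\[
\omega=\sigma(\nu)|\nabla\chi|,\quad P=\frac\nu{\sigma(\nu)},\quad\xi=\zeta,\quad v=\frac V{\sigma(\nu)},\quad G=\frac{\sigma(\nu)}{\mu(\nu)}.
\]

By mollification, the first equation in \eqref{tr} can be tested with Lipschitz fields at almost every time. The second can be tested with continuous functions $\varphi$ satisfying $|\partial_t\varphi|\lesssim k(t)$.

As in \cite{FHLS,LSU}, we use that $\dvg(B\otimes Z-Z\otimes B)$ is divergence-free for $B,Z\in C^1(\Omega)^d$. By \eqref{tr}, this gives
\begin{equation}\label{null}
\int\Big((P\cdot B)\dvg Z+P\cdot\nabla B\,Z-(P\cdot Z)\dvg B-P\cdot\nabla Z\,B\Big)d\omega_t=0 .
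\end{equation}
Adding \eqref{fv}, we obtain
\begin{multline}\label{star}
\int\Big((Gv+\dvg Z)\,P\cdot B+\big(\tfrac12+F(P)-Z\cdot P\big)\dvg B\\
-P\cdot\nabla B\,(\xi-Z)-P\cdot\nabla Z\,B\Big)d\omega_t=0 .
\end{multline}

\section{The anisotropic Allen--Cahn equation}\label{s3}

We assume (W1)--(W5) of \cite{LSU}. What we use is that $W\in C^1(\R)$ is nonnegative, vanishes exactly at $0$ and $1$, and has positive second derivatives at these two points. In particular, $W$ is comparable to $\dist(\cdot,\{0,1\})^2$ on bounded sets. Let $\Phi(u)=\int_0^u\sqrt W$. Rescaling $W$ and $\eps$, we may assume $\Phi(1)=1$. Then, for $|u|\le M$ and $i\in\{0,1\}$,
\begin{equation}\label{elem}
\dist(\Phi(u),[0,1])\lesssim W(u)\lesssim|u-i|\lesssim|\Phi(u)-i|+\sqrt{W(u)}.
\end{equation}

\begin{dfn}
A \emph{weak solution} of \eqref{aac} is a bounded function $u\in H^1(\Omega\times(0,T))$ which satisfies \eqref{aac} in distributions for some measurable $q\in\partial F(-\nabla u)$, and for which
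\[
E_\eps[u(t)]+\tint\eps g(-\nabla u)(\partial_tu)^2\le E_\eps[u(0)]<\infty\qquad\text{for all }t\in[0,T].
\]
\end{dfn}

For $\sigma\in C^2$ such solutions are constructed in \cite[Theorem 3.5]{LSU}. That construction needs only the strong convexity of $F$ until its last step, where the subdifferential inequality of \cite[Lemma 3.9]{LSU} now provides the field $q$.

\begin{thm}\label{acflow}
Let $u$ be a weak solution with $|u|\le M$ and $E_0:=E_\eps[u(0)]\le M$. Put $w=\sqrt{W(u)}/\eps$ and define
\[
\psi=\Phi(u),\quad\omega=\eps w^2dx\,dt,\quad wP=-\nabla u,\quad w\xi=q,\quad wv=\partial_tu,\quad G=g(-\nabla u),
\]
with $P,\xi,v$ equal to zero where $w=0$. This is an approximate flow with $E(t)=E_\eps[u(t)]$ and $\Delta\lesssim\sqrt\eps$.
\end{thm}

\subsection{The discrepancy}
The main point is a bound on the positive part of the discrepancy between the two terms of $E_\eps$. Such bounds go back to Modica \cite{Mod} and, for right-hand sides in $L^2$, to Chen \cite{Chen}; see \cite{DP} for smooth anisotropies. The following version involves no derivatives of $\sigma$.

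\begin{lem}\label{disc}
Let $u\in H^1(\Omega)$ with $|u|\le M$, let $q\in\partial F(-\nabla u)$, and assume that $f:=-\dvg q-W'(u)/(2\eps^2)$ lies in $L^2(\Omega)$. Then $a=\sigma(-\nabla u)$ and $D=a^2-W(u)/\eps^2$ satisfy
\[
\int D_+\,a\,dx\le8(M+1)\|a\|_{L^2}\|f\|_{L^2}.
\]
\end{lem}

\begin{proof}
We modify $W$ outside $[-M,M]$ so that $W\ge0$ and $W'$ is bounded and continuous.

Suppose first that $\sigma$ is smooth and that $u\in C^1(\Omega)$ is smooth on $\{\nabla u\ne0\}$; in this step we do not assume $|u|\le M$. On $\{\nabla u\neq0\}$ let $z=-D\sigma(-\nabla u)$, $H=\dvg z$ and $A=D^2\sigma(-\nabla u)\ge0$. Then $q=-az$ and
\[
z\cdot\nabla u=a,\quad A\nabla u=0,\quad\nabla z=A\nabla^2u,\quad(z\cdot\nabla)z=A\nabla a,\quad z\cdot\nabla D=2a(f-aH).
\]
For $\lambda>0$, the Lipschitz function $\beta=(D-\lambda)_+$ has compact support in $\{\nabla u\ne0\}$. Two integrations by parts give
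\[
\int H\dvg(\beta z)=\int\Big(\beta\tr\big((A\nabla^2u)^2\big)+A\nabla a\cdot\nabla\beta\Big)\ge0,
\]
since $A\nabla a\cdot\nabla\beta=2a\,A\nabla a\cdot\nabla a$ on $\{D>\lambda\}$. On the same set, $\dvg(\beta z)=\beta H+2a(f-aH)$ and $\beta\le a^2$. Hence $\int_{\{D>\lambda\}}(2aHf-a^2H^2)\ge0$, and so
\[
\|aH\|_{L^2(\{D>\lambda\})}\le2\|f\|_{L^2},\qquad\|\dvg(\beta z)\|_{L^1}\le8\|a\|_{L^2}\|f\|_{L^2}.
\]
We test $\dvg(\beta z)$ with the truncation of $u$ at $\pm(M+1)$ and let $\lambda\to0$. This yields
\begin{equation}\label{disc1}
\int_{\{|u|<M+1\}}D_+\,a\le8(M+1)\|a\|_{L^2}\|f\|_{L^2}.
\end{equation}

In general, choose smooth uniformly convex $\sigma_j\to\sigma$ and smooth $r_j\to r:=u+\dvg q$ in $L^2$. Let $u_j$ minimize $\int\big(\frac12\sigma_j(-\nabla\tilde u)^2+\frac12\tilde u^2-r_j\tilde u\big)$ over $\tilde u\in H^1(\Omega)$. By the theorems of De Giorgi and Schauder, $u_j$ is $C^1$ and smooth where $\nabla u_j\ne0$. The $u_j$ form a minimizing sequence for the strongly convex limit functional, whose minimizer is $u$. Therefore $u_j\to u$ in $H^1$. By the Euler--Lagrange equation, the associated functions $f_j=u_j-r_j-W'(u_j)/(2\eps^2)$ converge to $f$ in $L^2$. We conclude by applying \eqref{disc1} to $u_j$ and using Fatou's lemma.
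\end{proof}

\subsection{Proof of Theorem \ref{acflow}}
Almost everywhere on $\{w=0\}$, the quantities $\nabla u$, $\partial_tu$ and $q$ vanish. So \eqref{tr} and \eqref{ei} follow from the definitions.

Since $\partial F$ is strongly monotone and $\dvg q\in L^2$, difference quotients give $u\in L^2(0,T;H^2)$. For fixed $t$, the function $x'\mapsto F(-\nabla u(x'))+q(x)\cdot\nabla u(x')$ is minimal at $x'=x$. Taking approximate derivatives, we find $\nabla[F(-\nabla u)]=-\nabla^2u\,q$ almost everywhere. Testing \eqref{aac} with $\eps B\cdot\nabla u$ now gives \eqref{fv}.

It remains to bound the defect. We have
\begin{equation}\label{gerr}
G\mu(P)-\sigma(P)=\frac{\mu(P)-\sigma(P)}{1+w\mu(P)},
\end{equation}
so $\gamma\lesssim1/w$ and $\int\gamma^2d\omega_t\lesssim\eps$. By \eqref{elem}, also $\int\dist(\psi,[0,1])\lesssim\eps$.

The remaining term is $\eps\iint D_+$, in the notation of Lemma \ref{disc} with $f=G\,\partial_tu$. The energy inequality gives $\eps\iint(a^2+f^2)\lesssim1$. By the lemma, the set $\{a>\eps^{-1/2}\}$ therefore contributes at most $C\sqrt\eps$.

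On the rest of $\{D>0\}$ we have $W(u)\le\eps$, so $u$ lies within $\ell=C\sqrt\eps$ of a well. Fix $r_0<1/2$ such that $W'(r)(r-i)\ge c(r-i)^2$ for $|r-i|\le r_0$ and $i\in\{0,1\}$. We may assume $\ell\le r_0/2$. Let $b(r)=r-i$ for $|r-i|\le\ell$, let $b=0$ at distance at least $r_0$ from both wells, and interpolate linearly. Then $W'b\ge cb^2$. Testing \eqref{aac} with $b(u)$ gives
\[
\int b'(u)a^2=-\int\Big(f\,b(u)+\frac{W'(u)b(u)}{2\eps^2}\Big)\lesssim\eps^2\int f^2 .
\]
Since $b'\ge-C\ell$, we obtain $\eps\iint_{\{\dist(u,\{0,1\})\le\ell\}}a^2\lesssim\ell+\eps^2\lesssim\sqrt\eps$. As $D_+\le a^2$, the proof is complete. \qed

\section{Convergence of the anisotropic Allen--Cahn equation}\label{s4}

Let $\Theta$ be the optimal profile, defined by $\Theta'=\sqrt{W(\Theta)}$ and $\Theta(0)=1/2$.

\begin{thm}\label{conv}
Let $\sA$ be a strong solution and let $u_\eps$ be weak solutions of \eqref{aac} with $|u_\eps|\le M$ and $E_\eps[u_\eps(0)]\le M$.
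\begin{enumerate}[(i)]
\item Let $\delta_\eps=\|u_\eps(0)-\bchi(0)\|_{L^1}+(E_\eps[u_\eps(0)]-E[\bchi(0)])_+$. There is $\alpha>0$, independent of $\eps$, such that for almost every $t$
\[
\|u_\eps(t)-\bchi(t)\|_{L^1}+\big|E_\eps[u_\eps(t)]-E[\bchi(t)]\big|\lesssim(\delta_\eps+\eps)^\alpha .
\]
\item Let $\sigma$ and $\sA$ be smooth. Let $\tha$ be a smooth function which equals $s/\sigma(n)$ near $\Gamma$ and satisfies $c\le\tha/s\le C$. If $u_\eps(0)=\Theta(-\tha(\cdot,0)/\eps)$, then for small $\eps$
\[
c\,\eps\le\|u_\eps(t)-\bchi(t)\|_{L^1}\le C\eps\qquad\text{for all }t\in[0,T].
\]
\end{enumerate}
\end{thm}

Well-prepared data in the sense of \cite{LSU} satisfy $\delta_\eps\to0$. So by (i), the energy convergence assumed in \cite[Theorem 4.1]{LSU} holds on $[0,T]$. Part (i) follows at once from Theorem \ref{acflow}, Theorem \ref{stab} below, and \eqref{elem}. The rest of this section proves (ii). We write $u=u_\eps$ and use the approximate flow of Theorem \ref{acflow}.

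\subsection{The relative entropy}
Choose a smooth function $\lambda$ and a smooth field $B$, both compactly supported in a thin tube around $\Gamma$, such that $0\le\lambda\le1-cs^2$ and
\[
\lambda=1-\tha^2,\qquad B=-\partial_t\tha\,\frac{\nabla\tha}{|\nabla\tha|^2}\qquad\text{near }\Gamma .
\]
Put $\bP=n/\sigma(n)$, $Z=\lambda\,DF(\bP)$, $D_t=\partial_t+B\cdot\nabla$ and
\[
e=\tfrac12+F(P)-Z\cdot P,\qquad\sE(t)=\int e\,d\omega_t,\qquad y=v-P\cdot B.
\]
Then $e\gtrsim s^2(1+|P|^2)$ everywhere, and $e\gtrsim|P-\bP|^2$ in the tube by \eqref{coer}. Since $\sE(t)=E(t)-\int\psi\dvg Z$, combining \eqref{ei}, \eqref{tr} and \eqref{star} gives
\begin{equation}\label{re1}
\sE(t)\le\sE(0)+\tint\Big(-Gy^2-y\,(GP\cdot B+\dvg Z)+e\dvg B-K\Big)d\omega,
\end{equation}
where $K=P\cdot\big(D_tZ+\nabla B\,(DF(P)-Z)\big)$.

We claim that $|K|\lesssim e$. This is clear away from $\Gamma$. Near $\Gamma$ we have $D_t\tha=0$, and $\bP-\nabla\tha$ is $\tha$ times a smooth field. Hence $D_t\lambda=0$ and $D_t\bP+(\nabla B)^T\bP=O(|s|)$. Moreover, $\bP\cdot D^2F(\bP)D_t\bP=D_t[F(\bP)]=0$. A Taylor expansion therefore gives
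\[
K=(P-\bP)\cdot D^2F(\bP)\big(D_t\bP+(\nabla B)^T\bP\big)+O(e)=O(e).
\]

The function $\frac{\sigma(P)}{\mu(P)}P\cdot B+\dvg Z$ is Lipschitz in $P$. By \eqref{amcf} it vanishes on $\Gamma$ for $P=\bP$, so it is $O(\sqrt e)$. Thus \eqref{re1} becomes
\begin{equation}\label{re2}
\sE(t)+c\tint y^2d\omega\le\sE(0)+C\int_0^t\sE-J,\qquad J:=\tint y\Big(G-\frac{\sigma(P)}{\mu(P)}\Big)P\cdot B\,d\omega .
\end{equation}

\subsection{The regularized mobility}
A direct estimate of $J$ would lose a logarithm, so we separate its leading part. Let $b(P)=(\mu(P)-\sigma(P))\,P\cdot B/\mu(P)^2$. The function $\bar b=b(\bP)$ is Lipschitz in $(x,t)$. By \eqref{gerr},
\[
\Big(G-\frac{\sigma(P)}{\mu(P)}\Big)P\cdot B=\frac{b(P)\mu(P)}{1+w\mu(P)}=\frac{\bar b}{1+w}+O\big(\sqrt e+(1+w)^{-2}\big),
\]
because the middle expression is Lipschitz in $P$, uniformly in $w\ge0$.

Let $\Psi_1(u)=\int_0^u\sqrt W\,(1+\sqrt W/\eps)^{-4}$, which is $O(\eps^2)$. Since $\frac12\le e+Z\cdot P$,
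\[
\frac12\int(1+w)^{-4}d\omega_t\le\sE(t)+\int\Psi_1(u)\dvg Z\lesssim\sE(t)+\eps^2 .
\]
Next, the function $\Psi_2(u)=\int_0^u\sqrt W/(\eps+\sqrt W)$ is $1$-Lipschitz. As $wy=D_tu$ and $D_t\bchi=0$ in distributions,
\[
\tint\frac{\bar b\,y}{1+w}\,d\omega=\eps\tint\bar b\,D_t\big(\Psi_2(u)-\Psi_2(\bchi)\big).
\]
We integrate by parts and set $m(t)=\|u(t)-\bchi(t)\|_{L^1}$. With Young's inequality, \eqref{re2} now yields
\begin{equation}\label{re3}
\sE(t)+\tint y^2d\omega\lesssim\sE(0)+\eps^2+\eps\big(m(0)+m(t)\big)+\int_0^t(\sE+m^2).
\end{equation}

\subsection{Proof of Theorem \ref{conv}(ii)}
As in \cite{FLS}, we use the bulk error $\sB(t)=\int|\psi-\bchi||\tha|$. By \eqref{tr},
\[
\int(\psi-\bchi)\tha\,\Big|_0^t=\tint\tha y\,d\omega+\tint(\psi-\bchi)\big(\partial_t\tha+\dvg(\tha B)\big),
\]
and $\partial_t\tha+\dvg(\tha B)=O(|\tha|)$. By \eqref{elem}, $\sB$ differs from $\int(\psi-\bchi)\tha$ by at most $C\eps\int|s|\,d\omega_t\lesssim\eps^2+\sE$. Hence
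\begin{equation}\label{re4}
\sB(t)\lesssim\sB(0)+\eps^2+\sE(t)+\tint y^2d\omega+\int_0^t(\sE+\sB).
\end{equation}
Splitting the domain at $|s|=\sqrt\sB$ shows $\int|\psi-\bchi|\lesssim\sqrt\sB$. Splitting it at $|s|=\eps$ shows
\[
\int\sqrt{W(u)}\lesssim\eps+\eps^{-1/2}\Big(\int s^2W(u)\Big)^{1/2}\lesssim\eps+\sqrt\sE .
\]
So $m^2\lesssim\eps^2+\sE+\sB$ by \eqref{elem}. We insert \eqref{re3} into \eqref{re4}, absorb the term $\eps m(t)$ by Young's inequality, and apply Gr\"onwall's lemma. For almost every $t$ this gives
\[
m(t)^2+\sE(t)+\sB(t)\lesssim\eps^2+\sE(0)+\sB(0).
\]
Initially $P=\nabla\tha$, so $e\lesssim s^2$. The exponential convergence of $\Theta$ to the wells then gives $\sE(0)+\sB(0)\lesssim\eps^2$, which proves the upper bound.

For the lower bound, note that $\int Z\cdot P\,d\omega_t=\int\psi\dvg Z=E[\bchi(t)]+O(\eps)\ge c$. Since $\int|P|^2d\omega_t\lesssim1$, it follows that $\omega_t(\Omega)\ge c$. By \eqref{elem}, $m(t)\gtrsim\int W(u)=\eps\,\omega_t(\Omega)\gtrsim\eps$. Both bounds extend to all $t$ by continuity. \qed

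\section{Weak-strong uniqueness for anisotropic mean curvature flow}\label{s5}

\begin{thm}\label{stab}
Let $\sA$ be a strong solution. There is $\alpha>0$ such that every approximate flow with
\[
\|\psi(0)-\bchi(0)\|_{L^1}+\big(E_0-E[\bchi(0)]\big)_++\sqrt\Delta\le R_0\le M
\]
satisfies, for almost every $t\in[0,T]$,
\[
\|\psi(t)-\bchi(t)\|_{L^1}+\big|E(t)-E[\bchi(t)]\big|\lesssim R_0^\alpha .
\]
In particular, a distributional solution with $\chi(0)=\bchi(0)$ satisfies $\chi(t)=\bchi(t)$ for all $t\in[0,T]$.
\end{thm}

The left-hand side of the conclusion is bounded, and $R_0$ may be increased. So we may assume that $R_0$ is positive and small.

\subsection{The calibration}
In the tube $\{|s|<4\delta\}$ we put
\[
\bP=\frac n{\sigma(n)},\qquad\bG=\frac{\sigma(n)}{\mu(n)},\qquad h=\frac{\partial_ts}{\mu(n)},\qquad e_\pm=\tfrac12+F(P)-Z_\pm\cdot P,
\]
and $e_*=\min\{e_+,e_-\}$. The function $h$ is bounded, $|\nabla h|\lesssim k(t)$, and $\dvg Z_+=h+O(|s|)$.

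The function $(x',t')\mapsto\pm n(x,t)\cdot Z_\pm(x',t')$ is maximal at $(x,t)$. Hence $n\cdot\partial_iZ_\pm=0$ and $n\cdot\partial_tZ_+=0$, and for every $P\in\R^d$
\begin{equation}\label{dz}
|P\cdot\partial_iZ_\pm|\lesssim|P-\bP|,\qquad|P\cdot\partial_tZ_+|\lesssim k|P-\bP|,\qquad|\dvg Z_+-h|\lesssim|s|.
\end{equation}
These bounds hold only Lebesgue almost everywhere, while $\omega$ may be singular. However, $n$, $s$ and $h$ are Lipschitz in $x$. So the spatial mollifications of $Z_\pm$ satisfy \eqref{dz} at every $x$, for almost every $t$, up to an error $o(1)k(t)$. Whenever derivatives of $Z_\pm$ are integrated against $\omega$, we use the mollified fields, apply \eqref{dz}, and pass to the limit in the resulting inequality.

Fix a smooth even function $\eta:\R\to[0,1]$ which equals $1$ on $[-\delta,\delta]$ and has support in $(-2\delta,2\delta)$. In this section we use
\[
Z=\eta(s)Z_+,\qquad\hat h=\eta(s)h,\qquad e=\tfrac12+F(P)-Z\cdot P,\qquad y=v+\hat h/G,
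\]
and
\[
\sE(t)=\int e\,d\omega_t,\qquad S(t)=\int\sqrt e\,d\omega_t,\qquad L(t)=\int|\psi-\bchi|\,dx .
\]
Since $\int\bchi\dvg Z=E[\bchi]$, we have
\begin{equation}\label{EE}
E(t)=E[\bchi(t)]+\sE(t)+O(L(t)).
\end{equation}
From $e=\eta e_++(1-\eta)(\frac12+F(P))$ and \eqref{coer} we get
\begin{equation}\label{ec}
(1-\eta(s))(1+|P|^2)\lesssim e\ \text{ everywhere},\qquad|P-\bP|^2\lesssim e_+\lesssim e\ \text{ in the tube}.
\end{equation}
As $G$ is bounded and $\sigma/\mu$ is Lipschitz near $\bP$, also
\begin{equation}\label{GG}
|G-\bG|\lesssim\sqrt e+\gamma\quad\text{in the tube}.
\end{equation}
Finally, $\int|s|Z\cdot P\,d\omega_t=\int(\psi-\bchi)\dvg(|s|Z)$ and $e+Z\cdot P=\frac12+F(P)$. Therefore
\begin{equation}\label{height}
\int|s|(1+|P|^2)\,d\omega_t\lesssim\sE(t)+L(t).
\end{equation}

\subsection{An Osgood-type stability estimate}
We collect all errors in the continuous nondecreasing function
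\[
R(t)=R_0+\int_0^tk\,(S+\sE+L)+\tint|y|\sqrt e\,d\omega .
\]
We have $|v|\le|y|+C$, and $\iint(1+v^2)\,d\omega\lesssim1$ by \eqref{ei}. Together with \eqref{height}, this gives
\begin{equation}\label{err}
\tint\Big(k\big(\sqrt e+e+|s|(1+|P|^2)\big)+|v|\sqrt e+(1+|v|)\gamma\Big)d\omega+\int_0^tkL\lesssim R(t).
\end{equation}
The theorem follows from two estimates, which are proved in the next two subsections.

\begin{lem}\label{bulk}
Let $\theta\in C^1(\R)$ be odd and nondecreasing. For every $t$ we have $\int_{\{|s|\ge2\delta\}}|\psi-\bchi|(t)\lesssim R(t)$ and
\[
\int_{\{|s|<2\delta\}}|\theta(s)|\,|\psi-\bchi|(t)+\tint_{\{|s|<2\delta\}}\theta'(s)\,e_*\,d\omega\lesssim\theta(4\delta)R(t)+\|\theta'\|_\infty\Delta,
\]
with a constant independent of $\theta$.
\end{lem}

\begin{lem}\label{entropy}
For almost every $t$, $\ \sE(t)+\tint y^2d\omega\lesssim R(t)+L(t)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{stab}]
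Let $t$ be such that $\rho:=R(t)\le1/2$, and note that $\Delta\le\rho^2$. The layer $\{|s|<\rho\}$ contributes $O(\rho)$ to $L(t)$. So Lemma \ref{bulk} with $\theta(s)=\tanh(s/\rho)$ gives $L(t)\lesssim R(t)$. The same holds at earlier times, and Lemma \ref{entropy} yields
\begin{equation}\label{o1}
\sE+L\lesssim\rho\ \text{ almost everywhere on }(0,t),\qquad\tint y^2d\omega\lesssim\rho .
\end{equation}
Next, Lemma \ref{bulk} with $\theta(s)=\sgn(s)\log(1+|s|/\rho)$ gives
\begin{equation}\label{o2}
\tint_{\{|s|<2\delta\}}\frac{e_*}{\rho+|s|}\,d\omega\lesssim\rho\log\frac1\rho .
\end{equation}
By \eqref{coer} we have $e_++e_-\ge c$, so $e_+\ge c/2$ wherever $e_*\ne e_+$. Using also $1-\eta(s)\lesssim s^2$ and \eqref{ec}, we find
\[
\sqrt e\lesssim\sqrt{e_*}\,\mathbf 1_{\{|s|<2\delta\}}+e+|s|(1+|P|).
\]
By \eqref{height} and \eqref{o1}, $\int(\rho+|s|)\,d\omega_{t'}\lesssim\rho$ for almost every $t'<t$. The Cauchy--Schwarz inequality and \eqref{o2} now give the key estimate
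\begin{equation}\label{o3}
\int_0^tS^2\lesssim\rho^2\log\frac1\rho .
\end{equation}

For integers $j\ge1$ with $R_0\le2^{-j}\le R(T)$, let $t_j$ be the first time at which $R=2^{-j}$. Suppose that $t_j$ and $t_{j+1}$ are both defined. The definition of $R$, the bounds \eqref{o1} and \eqref{o3}, and $k\ge1$ give
\[
2^{-j-1}=R(t_j)-R(t_{j+1})\lesssim2^{-j}\sqrt j\,\|k\|_{L^2(t_{j+1},t_j)} .
\]
So the sum of $1/j$ over these $j$ is at most $C_1:=C\|k\|_{L^2(0,T)}^2$. Put
\[
j_0=\lfloor\log_2(1/R_0)\rfloor,\qquad j_1=\max\{1,\lceil\log_2(1/R(T))\rceil\}.
\]
We have shown $\sum_{j_1\le j<j_0}1/j\le C_1$, and hence $j_1\ge\alpha j_0$ with $\alpha=\exp(-C_1)$. For small $R_0$ this means $R(T)\lesssim R_0^\alpha$. The theorem follows from \eqref{o1} and \eqref{EE}.
\end{proof}

\subsection{Stability of the bulk error}
\begin{proof}[Proof of Lemma \ref{bulk}]
For admissible test functions $\varphi$ that vanish on $\Gamma$, \eqref{tr} gives
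\begin{equation}\label{b0}
\int(\psi-\bchi)\varphi\,\Big|_0^t=\tint\varphi v\,d\omega+\tint(\psi-\bchi)\partial_t\varphi .
\end{equation}
We also have
\begin{equation}\label{sign}
|\psi-\bchi|\le(\psi-\bchi)\sgn(s)+2\dist(\psi,[0,1]).
\end{equation}
Take $\varphi=\sgn(s)(1-\eta(s))$. Then $|\varphi|\lesssim\sqrt e$ by \eqref{ec}, and $\partial_t\varphi$ is bounded. The first assertion follows from \eqref{err}.

For the second assertion we normalize $\theta(4\delta)=1$ and put $\tha(s)=\theta(s)\eta(s/2)$. We vary in the direction
\[
N=Z_+-Z_-,\qquad\text{and set}\qquad\ell=N\cdot n=\sigma(n)+\sigma(-n),\qquad\kappa=\frac\ell{\mu(n)}=\bG\,\bP\cdot N .
\]

\emph{Step 1: transport.} Since $\kappa\,\partial_ts=h\,N\cdot\nabla s$, the terms containing $\tha'$ cancel in
\[
\partial_t(\tha\kappa)-\dvg(\tha hN)=\tha\,\big(\partial_t\kappa-\dvg(hN)\big)=O(k).
\]
Moreover, $\int(\psi-\bchi)\dvg(\tha hN)=\int\tha h\,P\cdot N\,d\omega_t$. So \eqref{b0} with $\varphi=\tha\kappa$ gives
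\begin{equation}\label{b1}
\int(\psi-\bchi)\,\tha\kappa\,(t)=\tint\tha\,(\kappa v+h\,P\cdot N)\,d\omega+O(R(t)).
\end{equation}

\emph{Step 2: first variation.} We apply \eqref{star} with the fields $\tha N$ and $Z_+$. The terms containing $\tha'$ add up to $\tha'Q$, where
\[
Q=\ell e_++(P\cdot N)\big(\sigma(n)-\xi\cdot n\big).
\]
The other terms are $\tha$ times
\[
(Gv+\dvg Z_+)\,P\cdot N+e_+\dvg N-P\cdot\nabla N\,(\xi-Z_+)-P\cdot\nabla Z_+N .
\]
By \eqref{dz}, \eqref{ec}, \eqref{GG} and $|\xi-Z_+|\lesssim1+|P-\bP|$, this expression equals
\[
\kappa v+h\,P\cdot N+O\big(|v|(\sqrt e+\gamma)+\sqrt e+e+|s||P|\big).
\]
No smallness of $\xi-Z_+$ is needed here, which is why $\sigma$ may be non-differentiable. Combining this with \eqref{b1} and \eqref{err}, we obtain
\begin{equation}\label{b2}
\int(\psi-\bchi)\,\tha\kappa\,(t)+\tint\tha'Q\,d\omega\lesssim R(t).
\end{equation}

\emph{Step 3: the sign of $Q$.} By the choice of $N$, we have $e_--e_+=P\cdot N$. Hence
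\[
Q=\ell e_*+|P\cdot N|\,\big(\sigma(\pm n)\mp\xi\cdot n\big)\qquad\text{where }\pm P\cdot N\ge0 .
\]
Since $\xi\in\partial F(P)$, we have $\pm\xi\cdot n\le\sigma(P)\sigma(\pm n)$. In both cases, therefore,
\[
Q\ge\ell e_*-C(\sigma(P)^2-1)_+ .
\]
The derivative of $\eta(s/2)$ is supported in $\{|s|\ge2\delta\}$, where $|Q|\lesssim e$. Thus
\[
\tha'Q\ge c\,\theta'e_*\mathbf 1_{\{|s|<2\delta\}}-C\|\theta'\|_\infty(\sigma(P)^2-1)_+-Ce .
\]
Inserting this and \eqref{sign} into \eqref{b2} completes the proof.
\end{proof}

\subsection{Stability of the relative entropy}
\begin{proof}[Proof of Lemma \ref{entropy}]
We test $\partial_t\psi=v\omega$ with the divergence of the mollification of $Z$. Since $|\eta'(s)|\lesssim|s|$, the bounds \eqref{dz} give, in the limit,
\begin{equation}\label{e1}
\Big|\int\psi\dvg Z\,\Big|_0^t-\tint\hat hv\,d\omega\Big|\lesssim\tint\big(|s||v|+|s||P|+k\sqrt e\big)d\omega .
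\end{equation}
This uses only \eqref{tr}. It therefore also applies to $\bchi$, with $\omega_t=\sigma(n)\Ha|_{\Gamma(t)}$, $P=\bP$ and $v=-\partial_ts/\sigma(n)$. In that case the right-hand side vanishes, so
\[
E[\bchi(0)]-E[\bchi(t)]=\tint_\Gamma\mu(n)h^2\,d\Ha\,dt'=:\mathcal D .
\]
Returning to $\psi$, we deduce from \eqref{e1} and \eqref{err} that
\begin{equation}\label{e2}
\tint\hat hv\,d\omega=-\mathcal D+O\Big(R(t)+L(t)+\tint|s||y|\,d\omega\Big).
\end{equation}

Next, let $Y=\hat h^2Z_+/\bG$. Since $Z_+\cdot\bP=1$, \eqref{ec} and \eqref{GG} give $\hat h^2/G=Y\cdot P+O(\sqrt e+\gamma)$. Moreover, $|\dvg Y|\lesssim k$, and $Y\cdot n=\mu(n)h^2$ on $\Gamma$. Hence
\begin{equation}\label{e3}
\tint\frac{\hat h^2}G\,d\omega=\tint\psi\dvg Y+O(R(t))=\mathcal D+O(R(t)).
\end{equation}

Finally, \eqref{ei} and \eqref{EE} give
\begin{equation}\label{e4}
\sE(t)+\tint Gv^2\,d\omega\le\mathcal D+R_0+CL(t).
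\end{equation}
Now $Gy^2=Gv^2+2\hat hv+\hat h^2/G$. When we add \eqref{e4}, twice \eqref{e2}, and \eqref{e3}, the terms $\mathcal D$ cancel:
\[
\sE(t)+\tint Gy^2\,d\omega\lesssim R(t)+L(t)+\tint|s||y|\,d\omega .
\]
The last term is absorbed by Young's inequality, because $\tint s^2d\omega\lesssim R(t)$.
\end{proof}

\subsection{Failure without uniform convexity}\label{scounter}
If $\sigma$ is not strictly convex, \eqref{amcf} can reduce to a Hamilton--Jacobi equation. The distributional formulation then fails to exclude kinks that violate the viscosity inequalities.

\begin{thm}\label{counter}
Let $d=3$ and $\mu=|\cdot|$. There are a smooth norm $\sigma$ and a smooth solution of \eqref{amcf} whose initial datum admits a second, different distributional solution.
\end{thm}

\begin{proof}
Write $p=(p',p_3)$. Let $\sigma$ be a smooth norm with $\sigma(p)=|p'|$ for $|p_3|\le|p'|/2$. It is obtained by rounding the edges of the unit ball of $\max\{|p'|,|p_3|\}$.

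Consider sets $\{r<\varrho(x_3,t)\}$, where $r=|x'|$ and $\varrho$ is Lipschitz, periodic in $x_3$, and takes values in $(0,1/2)$. Suppose that $|\partial_3\varrho|\le1/2$ and
\begin{equation}\label{hj}
\partial_t\varrho=-\frac{\sqrt{1+(\partial_3\varrho)^2}}\varrho\qquad\text{almost everywhere}.
\end{equation}
Then $V=-1/r$. The field $Z=x'/r$ is smooth near the interface, and on the interface
\[
Z=D\sigma(\nu),\qquad\dvg Z=\frac1r,\qquad\nu\cdot\partial_iZ=0 .
\]
The identity \eqref{null} holds for any set of finite perimeter, and it gives
\[
\int\nabla B:\big(\sigma(\nu)I-\nu\otimes Z\big)|\nabla\chi|=\int\frac{B\cdot\nu}r\,|\nabla\chi|=-\int V\,B\cdot\nu\,|\nabla\chi| .
\]
Furthermore, $E[\chi]=2\pi\int\varrho\,dx_3$, so $\frac d{dt}E[\chi]=-\int V^2|\nabla\chi|$ by \eqref{hj}. Every such $\varrho$ therefore defines a distributional solution.

One solution of \eqref{hj} is the smooth cylinder $\varrho_1(t)=(\frac1{16}-2t)^{1/2}$. For a second one, let $f$ solve
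\[
f'=(144f^2-1)^{-1/2},\qquad f(0)=\tfrac14 .
\]
Then $f(|x_3|-12t)$ solves \eqref{hj} for $x_3\ne0$, and $f'(0)=8^{-1/2}<1/2$. Hence
\[
\varrho_2(x_3,t)=\min\big\{\varrho_1(t),\,f(|x_3|-12t)\big\},\qquad|x_3|\le\tfrac12,
\]
has all the required properties for small $t$, and $\varrho_2(\cdot,0)=\varrho_1(0)$. Since $-12f'(0)=-3\sqrt2<-4=\varrho_1'(0)$, we have $\varrho_2<\varrho_1$ near $x_3=0$ for small $t>0$.
\end{proof}

\end{document}
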